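# Weak optical feedback generates arbitrary longtime behavior in semiconductor lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupled wave equations describe how the longitudinal structure of a semiconductor laser shapes its dynamics. We ask which dynamics can be obtained by designing this structure. Take any laser that has a stable rotating wave and responds to injected light, and any diffeomorphism $f$ of a closed manifold. We construct a passive Bragg grating of arbitrarily small reflectivity with the following property. With the grating attached, the laser has an attracting invariant manifold whose Poincaré map, modulo the optical phase, is arbitrarily $C^1$-close to $f$. The laser itself is not modified, and none of its parameters has to be small. Hence every hyperbolic attractor of a diffeomorphism occurs robustly, and low-dimensional reduction fails to hold uniformly even for weak feedback. The same result holds for the Lang–Kobayashi equations with finitely many weak mirrors.

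*Keywords:* laser dynamics, optical feedback, invariant manifolds, realization of dynamics

## 1 Introduction

A small amount of reflected light can turn the steady emission of a semiconductor laser into pulsations, multistability or chaos [2,3]. Multi-section devices are built to exploit this sensitivity. The designer chooses sections and gratings in order to obtain a desired behavior. The basic mathematical question is which behaviors are within reach.

Sieber [1] proved that the coupled wave equations for such devices generate a smooth semiflow. He also showed that, for slow carrier densities, they reduce near threshold to ordinary differential equations (ODEs) on an attracting invariant manifold; see also [4]. What these ODEs do has been explored mainly by local bifurcation analysis and numerical continuation. We know of no published proof that the model has even one chaotic attractor.

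In this paper we answer the design question for dynamics described by a Poincaré map: up to an arbitrarily small error, every diffeomorphism can be obtained. It suffices to attach a weak, passive, linear reflector to a given stable laser (Theorem 11).

Realization theorems are known for delay equations [5], parabolic equations [6] and networks [7]. There one may choose the nonlinearity, or the couplings among many nonlinear units. Time-delay oscillators have also been designed to show hyperbolic attractors numerically [8]. Here there is one prescribed nonlinear element, and all freedom lies in a scalar linear filter.

Several ideas in the proof come from elsewhere.

- Weak injection leads to Adler's phase equation [9]. Its $2\pi$ phase slips can be stored in a feedback loop if a master laser supplies a reference field [10,11].
- Near the locking boundary Adler's equation becomes the theta neuron [12], studied with delayed feedback in [13].
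- Computing with spike times is due to Maass [14], and triggering spikes by coinciding delayed inputs appears in [15].
- Folding a network into a single node with delays is the idea of [16,17].

We turn these mechanisms into an autonomous system, without master laser or modulated feedback, and control it in $C^1$ in the full phase space.

Section 2 introduces the model and Section 3 outlines the argument. Section 4 collects facts about invariant manifolds. We then realize $f$ by spike times (Section 5), by a phase equation (Section 6) and by the laser (Section 7). Section 8 draws consequences and treats delay equations.

## 2 Coupled wave equations with an external grating

The laser occupies $[0,L]$, $L\ge1$, and has $m$ sections $S_k$ of length $l_k$. The field $\psi$, the polarization $p$ (both in $\mathbb C^2$) and the carrier densities $n\in\mathbb R^m$ satisfy

$$
\begin{aligned}
\partial_t\psi&=\begin{bmatrix}-\partial_z&-i\kappa\\-i\kappa&\partial_z\end{bmatrix}\psi+[(1+i\alpha_H)G(n)-d]\psi+\rho(n)(p-\psi),\\
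\partial_tp&=[i\Omega_r(n)-\Gamma(n)]p+\Gamma(n)\psi,\\
\dot n_k&=I_k-\frac{n_k}{\tau_k}-\frac P{l_k}\int_{S_k}\big[(G_k-\rho_k)|\psi|^2+\rho_k\operatorname{Re}(\psi^*p)\big]dz,
\end{aligned}\tag{1}
$$

$$\psi_1(t,0)=r_0\psi_2(t,0)+\alpha(t),\qquad\psi_2(t,L)=r_L\psi_1(t,L).\tag{2}$$

The coefficients obey the assumptions of [1, Section 2]. In particular they are constant in $z$ on each section and smooth in $n$, with $\Gamma>1$ and $|r_0|,|r_L|<1$. We call $\alpha$ the input and $\psi_{\rm out}(t)=\psi_2(t,0)$ the output.

Let $u=(\psi,p,n)\in L^2\times L^2\times\mathbb R^m$. By [1, Section 4], $u(t)$ is a smooth function of $u(0)$ and $\alpha\in L^2(0,1)$, with derivatives locally bounded uniformly in $t\in[0,1]$. Integration along characteristics shows that $\psi_{\rm out}\in L^2(0,1)$ is a smooth function of these arguments too. The system is equivariant under $R_\varphi u=(e^{i\varphi}\psi,e^{i\varphi}p,n)$, $\alpha\mapsto e^{i\varphi}\alpha$.

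**Assumptions on the laser.** A rotating frame only shifts $\operatorname{Im}d$ and $\Omega_r$, so a rotating wave may be treated as an equilibrium.

**(H1)** For $\alpha=0$ there is an equilibrium $u_*$ with nonzero field. The linearized time-one map $A$ at $u_*$ has the algebraically simple eigenvalue $1$, and the rest of its spectrum lies in a disk of radius less than $1$.

The output $\psi_*$ of $u_*$ is nonzero, since otherwise the stationary field would solve a linear ODE in $z$ with zero initial value. Let $e^*$ be the left eigenvector of $A$ with $e^*(\partial_\varphi R_\varphi u_*|_{\varphi=0})=1$. It is conserved by the linearized flow without input. Hence the change of $e^*(\delta u)$ caused by an input is a continuous, shift-invariant, real-linear functional of $\alpha$. It therefore equals $\int\operatorname{Im}(q\alpha(t))\,dt$ for some $q\in\mathbb C$.

**(H2)** The phase responds to injected light: $q\ne0$.

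**Lemma 1.** *(a) If $m=1$, then (H1) implies (H2).*

*(b) Let $m=1$, $\kappa=0$, $r_0r_L\neq0$, and let $\rho>0$, $\Gamma$, $\Omega_r$ be constant. For suitable $\operatorname{Im}d$, (H1) holds for all currents slightly above threshold.*

*Proof.* (a) If $q=0$, the linearized problem has a stationary solution for every constant $\alpha\in\mathbb C$. Eliminate $p$ and integrate $\partial_z(\psi_1\delta\psi_2-\psi_2\delta\psi_1)$ over $[0,L]$. This gives $\psi_*\alpha=C\,\delta n$ with a fixed $C\in\mathbb C$, which is impossible for all $\alpha$ because $\delta n$ is real.

(b) The eigenvalues of the field equations at frozen $n$ solve
$$\lambda=(1+i\alpha_H)G(n)-d-\rho+\frac{\rho\Gamma}{\lambda-i\Omega_r+\Gamma}+\frac{\log(r_0r_L)+2\pi ij}{2L},\qquad j\in\mathbb Z.$$
Define $n_0$ by $G(n_0)=\operatorname{Re}d-\log|r_0r_L|/(2L)>0$, and choose $\operatorname{Im}d$ so that $\lambda=i\Omega_r$ is a root. Taking real parts shows that it is the only root with $\operatorname{Re}\lambda\geq0$. It is simple, and $\operatorname{Re}\lambda'(n_0)=G'(n_0)/(1+\rho/\Gamma)>0$. The essential growth rate is $\max(-\rho,-\Gamma)<0$ by [1, Section 5].

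For $I\tau>n_0$ this mode gives a rotating wave with $n=n_0$. As $I\tau$ increases from $n_0$, the double zero eigenvalue of its linearization splits into $0$ and $-2(I\tau-n_0)\operatorname{Re}\lambda'(n_0)(1+o(1))$. The remaining spectrum stays stable. ∎

**The grating.** We attach finitely many passive sections on an interval $[-L_g,0]$. In each of them $\psi$ obeys the first equation of (1) with $G=\rho=0$, a real constant $\kappa$ and an imaginary constant $d$. The example in [1] has a passive section of this kind, with $\kappa=0$. No light enters from the left, and the facet at $z=0$ is lossless. With $t_0=\sqrt{1-|r_0|^2}$,

$$\psi_1(t,-L_g)=0,\qquad\alpha(t)=t_0\psi_1(t,0^-),\qquad\psi_2(t,0^-)=t_0\psi_{\rm out}(t)-\bar r_0\psi_1(t,0^-).\tag{3}$$

For $r_0=0$ this is an ordinary multi-section device. The phase space gains the factor $L^2([-L_g,0];\mathbb C^2)$. As in [1], the system is a smooth perturbation of a transport semigroup, so it defines a smooth local semiflow. The amplitude reflectivity of the grating is at most $\int|\kappa|\,dz$ at every frequency.

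The semiflow induced on the quotient by the optical phase will be called the *reduced* semiflow.

## 3 Non-technical overview

### 3.1 The result

Let $f$ be a diffeomorphism of a closed connected manifold $\Sigma$. Theorem 11 provides a grating with arbitrarily small $\int|\kappa|\,dz$ such that the reduced semiflow has a compact invariant manifold of dimension $\dim\Sigma+1$. This manifold attracts an open set of initial data exponentially. Its flow has a global cross-section diffeomorphic to $\Sigma$, and the first return map is as $C^1$-close to $f$ as we wish.

### 3.2 The laser as a phase oscillator

Let the grating have reflectivity of order $\eta$ and length of order $1/\eta$. The laser then stays close to the circle $R_\varphi u_*$. On the time scale $s=\eta t$ its phase approximately solves

$$\varphi'=\operatorname{Im}(e^{-i\varphi}y),\qquad y(s)=\int_0^{\ell_0}\mathcal K(\tau)\,e^{i\varphi(s-\tau)}\,d\tau.\tag{4}$$

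The grating profile determines the complex kernel $\mathcal K$, and any kernel can be approximated.

### 3.3 Phase slips

Our kernel has two parts. The first averages the field over a long time $M$. This average acts as a master laser and holds the phase just inside the locking range, where a small push causes a slip by $2\pi$. The second part feeds the slips back after a still longer delay $T$. The slips come in short bursts, and each burst triggers the next. Bursts are so rare that they hardly disturb the average.

### 3.4 Computing with slip times

We choose the second part so that the slip times in one burst are prescribed functions of those in the previous burst. A slip requires three delayed signals to coincide, while unwanted signals coincide at most in pairs. Two successive bursts suffice to evaluate any polynomial map.

## 4 Normally attracting manifolds

Fix an integer $r\ge2$. All maps in this section are $C^r$ maps between open sets of Banach spaces or Banach manifolds. Semiflows are continuous, and $C^r$ at each fixed time.

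**Definition 2.** A compact connected $C^r$ submanifold $\mathcal N$ without boundary is *normally attracting* for $\Phi$ if $\Phi$ restricts to a diffeomorphism of $\mathcal N$ and, for some $C>0$ and $\lambda<1$,
$$\|D_\perp\Phi^n(p)\|\,\max\big\{1,\|(D\Phi^n(p)|_{T_p\mathcal N})^{-1}\|\big\}^r\le C\lambda^n\qquad(p\in\mathcal N,\ n\ge0).$$
Here $D_\perp$ is the derivative induced on the quotient by the tangent space. For a semiflow we require invariance, and this property for the time-one map.

We use the standard persistence theorem; see [18] for diffeomorphisms and [19,20] for noninvertible maps in Banach spaces.

**Theorem 3 (Persistence).** *Let $\mathcal N$ be normally attracting for $\Phi$. Every map $\tilde\Phi$ that is sufficiently $C^1$-close to $\Phi$ on a given neighborhood of $\mathcal N$ has a normally attracting manifold $j(\mathcal N)$. The $C^r$ embedding $j$ tends to the inclusion in $C^1$ as $\tilde\Phi\to\Phi$. The manifold $j(\mathcal N)$ attracts exponentially a neighborhood of $\mathcal N$ that does not depend on $\tilde\Phi$.*

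The next lemma allows us to change phase spaces.

**Lemma 4.** *If $\mathcal N$ is normally attracting for $b\circ a$, then $a(\mathcal N)$ is normally attracting for $a\circ b$, and $a$ conjugates the restricted maps.*

*Proof.* Since $b\circ a$ is a diffeomorphism of $\mathcal N$, the map $a$ embeds $\mathcal N$, and $b$ maps $a(\mathcal N)$ diffeomorphically onto $\mathcal N$. The estimate follows from $(a\circ b)^{n+1}=a\circ(b\circ a)^n\circ b$. ∎

**Definition 5.** A phase-equivariant system *realizes $f$ within $\delta$* if its reduced semiflow has a normally attracting manifold with a global cross-section whose first return map, after a diffeomorphic identification of the section with $\Sigma$, is $\delta$-close to $f$ in $C^1$.

**Lemma 6.** *Let $\Theta^s$, $s\in[1,2]$, be maps with equicontinuous derivatives. Let $\mathcal M$ be normally attracting for $\Theta^1$, and let the $\Theta^s|_{\mathcal M}$ be time-$s$ maps of a flow with a global cross-section and return map $\mathcal P$. Let $\Theta_n$ be semiflows such that $\Theta_n^s\to\Theta^s$ in $C^1$ near $\mathcal M$, uniformly for $s\in[1,2]$. Then, for large $n$, $\Theta_n$ has a normally attracting manifold with a global cross-section, and the return maps converge to $\mathcal P$ in $C^1$.*

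*Proof.* Theorem 3 gives a manifold $\mathcal M_n=j_n(\mathcal M)$ for $\Theta_n^1$. For small $s$ the set $\Theta_n^s\mathcal M_n$ is compact, $\Theta_n^1$-invariant and in the basin of $\mathcal M_n$. It therefore lies in $\mathcal M_n$. So $\Theta_n$ restricts to a continuous flow of $C^r$ diffeomorphisms, and such a flow is jointly $C^r$ [21].

Pull these flows back to flows $\phi_n$ on $\mathcal M$. By the group law they converge in $C^1$, uniformly on bounded time intervals. In a chart their generators $Z_n$ satisfy
$$\phi_n^{s_0}(p)-p=\Big(\int_0^{s_0}D\phi_n^s(p)\,ds\Big)Z_n(p).$$
For small fixed $s_0$ the matrices converge to an invertible one, so the $Z_n$ converge uniformly. The implicit function theorem now gives the convergence of the return maps. ∎

## 5 Realization of maps by spike times

The theta neuron with inputs $V$ and $Q$ is

$$\theta'=g(\theta,V,Q):=-2\cos\theta+(1+\cos\theta)V+Q\sin\theta.\tag{5}$$

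Its stable rest state is $\theta_*=-\pi/2$. A *spike* is a passage through $\pi$ modulo $2\pi$, and there $\theta'=2$. For $Q=0$, the substitution $\tan(\theta/2)=-v'/v$ gives

$$v''+(V-1)v=0,\tag{6}$$

and spikes become zeros of $v$.

For $V\in C_c^\infty(\mathbb R)$ let $v$ be the solution equal to $e^s$ near $-\infty$. Near $+\infty$ it equals $A_+e^s+A_-e^{-s}$. If $A_+\ne0$, then $\theta$ returns to rest exponentially.

Given a real kernel $K\in C_c^\infty(\mathbb R)$ and spike times $\mathbf t=(t_1<\dots<t_N)$, put $V_{\mathbf t}=\sum_jK(\cdot-t_j)$. We call $\mathbf t$ *regular* if $A_+\ne0$ for this potential, and then denote the list of zeros of $v$ by $\mathcal B(\mathbf t)$. The map $\mathcal B$ is smooth on the open set of regular lists and commutes with translations. We write $\hat{\mathbf t}$ for the translate of $\mathbf t$ with first entry $0$.

**Proposition 7 (Spike map).** *For every $f$ and $\delta>0$ there is a kernel $K$ with $\int K=0$ such that $\hat{\mathcal B}_2:\mathbf t\mapsto\widehat{\mathcal B(\mathcal B(\mathbf t))}$ has a normally attracting manifold $\Sigma_1\subset\{\mathbf t\in\mathbb R^N:t_1=0\}$, diffeomorphic to $\Sigma$, on which it is $\delta$-close to $f$ in $C^1$. For $\mathbf t\in\Sigma_1$, both $\mathbf t$ and $\mathcal B(\mathbf t)$ are regular, and $\mathcal B(\mathbf t)$ has $N'\ne N$ entries.*

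*Proof.* *(i) A single well.* Call $V$ *subcritical* if $-\partial^2+1-V$ is positive definite. Then $v$ has no zero and $A_+>0$. Otherwise the quadratic form would vanish on $v$, or on $v$ cut off at a zero.

Fix an even $W\in C_c^\infty$, $W\ge0$, scaled so that the lowest eigenvalue of $-\partial^2+1-W$ is $0$. Its eigenfunction $v_0>0$ can be normalized to equal $e^{-|s|}$ for large $|s|$. For $V=W+\sigma H$ with $H\in C_c^\infty$, the Wronskian of $v$ and $v_0$ gives
$$A_+=-\frac\sigma2\int Hv_0^2+O(\sigma^2),\qquad A_-=1+O(\sigma).$$
If $\int Hv_0^2>0$ and $\sigma>0$ is small, $v$ has exactly one zero, located at

$$\lambda_\sigma-\tfrac12\log\int Hv_0^2+O(\sigma),\qquad\lambda_\sigma=-\tfrac12\log(\sigma/2).\tag{7}$$

The error estimate also holds for derivatives with respect to parameters on which $H$ depends smoothly.

The functions $h(x)=\int H(s-x)v_0(s)^2ds$ with $H\in C_c^\infty$ are dense in $C^1$ of any compact interval. Indeed, a compactly supported distribution annihilating them has zero convolution with $v_0^2$. Its Fourier transform is entire and vanishes near $0$, so the distribution is zero.

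*(ii) Two layers.* We may assume that $f$ is smooth and that $\Sigma\subset(0,\infty)^\nu$. Let $F_0$ be the nearest point projection onto $\Sigma$ followed by $f$. Then $\Sigma$ is normally attracting for $F_0$. Approximate $F_0$ in $C^1$ near $\Sigma$ by a polynomial map $F$. Polynomials are sums of powers of linear forms, so

$$F_i(\xi)=\sum_{j=1}^{\nu'}g_{ij}(\zeta_j),\qquad\zeta_j=a_j\cdot\xi+b_j.\tag{8}$$

We choose the $b_j$ so that $\zeta_j>0$ near $\Sigma$, and add a dummy term if necessary so that $\nu'\ne\nu$. Both maps $\xi\mapsto\zeta$ and $\zeta\mapsto F$ have components that are sums of functions of one variable.

Take disjoint sets $J_0,J_1$ of positive integers. Each has three *clock* indices, and they have $\nu$ and $\nu'$ *signal* indices, respectively. For $i,j$ in different sets put
$$K_{ij}=\begin{cases}W/3+\sigma H_{ij}&\text{if $j$ is a clock index},\\ \sigma H_{ij}&\text{otherwise},\end{cases}$$
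and let $h_{ij}$ correspond to $H_{ij}$ as in (i). For clock indices $i$ we choose $H_{ij}$ independent of $i$, equal to zero for signal indices $j$, and such that $\sum_jh_{ij}(0)=1$.

Given offsets $x_j$ indexed by one set, define offsets $x_i'$ indexed by the other set by letting $\lambda_\sigma+x'_i$ be the zero for the potential

$$\sum_jK_{ij}(\cdot-x_j).\tag{9}$$

The three new clock offsets always coincide. If the three old ones equal $x_{\rm c}$, then (7) gives
$$x_i'=x_{\rm c}-\tfrac12\log\sum_jh_{ij}(x_j-x_{\rm c})+O(\sigma).$$
In the coordinates $e^{-2(x_j-x_{\rm c})}$, the new signals are thus $\sum_jh_{ij}(x_j-x_{\rm c})+O(\sigma)$. By density we can make the step from $J_0$ to $J_1$ approximate $\xi\mapsto\zeta$ in $C^1$, and the step back approximate $\zeta\mapsto F$.

By Theorem 3, for small $\sigma$ the double step modulo translations has a normally attracting manifold in the subspace of equal clock offsets, with dynamics close to $f$. The double step extends to a full neighborhood of this manifold and maps it into that subspace. By Lemma 4 the manifold is normally attracting in the space of all offsets.

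*(iii) One kernel.* Put $\Lambda_j=10^j\Lambda$ with $\Lambda$ large, take one more index $j_*$, and set
$$K(s)=\sum_{i,j}K_{ij}(s+\lambda_\sigma-\Lambda_i+\Lambda_j)-K_*(s-\Lambda_{j_*}).$$
The bump $K_*\ge0$ is chosen so that $\int K=0$, which is possible for small $\sigma$.

Let $t_l=\Lambda_l+x_l$, where $l$ runs through one of the two index sets. The terms of $V_{\mathbf t}$ form groups of bounded width near the points $\Lambda_l+\Lambda_i-\Lambda_j$ and $\Lambda_l+\Lambda_{j_*}$. Comparing decimal digits shows that there are three kinds of groups.

- The terms with $j=l$ form the potential (9), shifted by $\Lambda_i-\lambda_\sigma$, for each $i$ in the other set.
- If $j\ne l$, the position determines $j$ and the unordered pair $\{l,i\}$. Such a group has at most two terms. Every translate of $W$ satisfies $W\le-\partial^2+1$ as a quadratic form, so the group is at most $\frac23(-\partial^2+1)+O(\sigma)$. It is subcritical.
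- The remaining groups are nonpositive, hence subcritical.

Each group on its own has $A_+\ne0$. Hence $v'/v$ approaches $1$ exponentially in the following gap, together with its derivatives in the offsets. As $\Lambda\to\infty$ the groups therefore act independently. The list $\mathbf t$ is regular, and $\mathcal B(\mathbf t)$ has the entries $\Lambda_i+x_i'$, up to errors that tend to zero in $C^1$. Theorem 3 completes the proof. ∎

## 6 Realization by the phase equation

We regard (4) as a semiflow $\Theta^s$ on pairs $(\varphi,h)\in S^1\times L^2(0,\ell_0)$. Here $h$ is the history of $\mathcal E=e^{i\varphi}$, and its initial value is arbitrary. Suppose that $\mathcal K$ is smooth on $[0,\infty)$ and vanishes beyond $\ell_0$. Then $y$ is smooth in time, so for $s>\ell_0$ the state depends smoothly on $s$ and on the initial state.

**Proposition 8 (Phase equation).** *For every $f$ and $\delta>0$ there is such a kernel $\mathcal K$ for which (4) realizes $f$ within $\delta$.*

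The proof occupies the rest of this section. We may add a constant $1/\epsilon$ to the right-hand side of (4). The substitution $\varphi\mapsto\varphi-s/\epsilon$ removes it again and only multiplies the kernel by $e^{-i\tau/\epsilon}$.

### 6.1 The kernel and the data of a state

Take $K$ and $\Sigma_1$ from Proposition 7, with $\delta/2$ in place of $\delta$. Let $\epsilon$ be small and $M$ large, and put
$$T=M^{3/2},\quad\ell_0=\tfrac54T,\quad\beta_*=-2\arctan\epsilon,\quad\mathcal E_*=e^{i\beta_*},\quad c_*=-\frac{i(1+\epsilon^2)}{\epsilon(1-\epsilon^2)}.$$
Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[5/4,\infty)$. Define
$$\mathcal K(\tau)=\chi(\tau/T)\,\mathcal K_{\rm e}(\tau)-\frac i\pi K(\tau-T),\qquad\mathcal K_{\rm e}(\tau)=\frac{c_*}{\mathcal E_*M}e^{-\tau/M}.$$
For fixed $\epsilon$, the tail $\mathcal K_{\rm t}=(\chi(\cdot/T)-1)\mathcal K_{\rm e}$ and its derivatives are $O(e^{-\sqrt M})$.

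Given a state, rotate it so that $c_0:=\int_0^{\ell_0}\mathcal K_{\rm e}h=c_*(1+\varrho_0)$ with real $\varrho_0>-1$. Define $\theta_0$ by $\tan(\varphi/2)=\epsilon\tan(\theta_0/2)$. Define real functions $V_0,Q_0$ on $I=[0,9T/4]$ by

$$2i\epsilon V_0(s)-Q_0(s)=\int_0^{\ell_0}\Big[-\frac i\pi K(s+\tau-T)\big(h(\tau)-\mathcal E_*\big)+\mathcal K_{\rm t}(s+\tau)h(\tau)\Big]d\tau.\tag{10}$$

We call $\mathbf d=(\theta_0,\varrho_0,V_0,Q_0)$ the *data* of the state. They depend smoothly on the reduced state. Since $\int K=0$, on $I$ we have

$$
\begin{aligned}
y(s)={}&c(s)+2i\epsilon V_0(s)-Q_0(s)\\
&+\int_0^s\Big[-\frac i\pi K(s-s'-T)\big(\mathcal E(s')-\mathcal E_*\big)+\mathcal K_{\rm t}(s-s')\mathcal E(s')\Big]ds',
\end{aligned}\tag{11}
$$

where $Mc'=c_*\mathcal E/\mathcal E_*-c$ and $c(0)=c_0$. These equations make sense for arbitrary data, whether or not they come from a state. We write $\|\cdot\|$ for the norm of $H^{r+2}(I)$ and give the data the Hilbert norm
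$$\big(\theta_0^2+M^{3/2}\varrho_0^2+\|V_0\|^2+\|Q_0\|^2\big)^{1/2}.$$

Introduce $\varrho,\vartheta,\beta,\theta,V,Q$ by
$$c=c_*(1+\varrho)e^{i\vartheta},\quad\beta=\varphi-\vartheta,\quad\tan\tfrac\beta2=\epsilon\tan\tfrac\theta2,\quad e^{-i\vartheta}y=c_*+2i\epsilon V-Q,$$
with $\vartheta(0)=0$. Put $\Delta=\cos^2\frac\theta2+\epsilon^2\sin^2\frac\theta2$, so that $d\beta/d\theta=\epsilon/\Delta$. Substitution gives

$$M\varrho'=\cos(\beta-\beta_*)-1-\varrho,\qquad M\vartheta'=\frac{\sin(\beta-\beta_*)}{1+\varrho},\tag{12}$$

$$\theta'=g(\theta,V,Q)+w,\qquad w=-\frac{2\epsilon^2\cos\theta}{1-\epsilon^2}-\epsilon^2(1-\cos\theta)V-\frac{\vartheta'\Delta}\epsilon.\tag{13}$$

Given the data and a function $\theta$ on $I$, equations (11) and (12) determine $V$, $Q$ and $w$. Thus (13) is a closed equation for $\theta$.

For $\mathbf t$ in a small compact neighborhood of $\Sigma_1$ we define the model data
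$$\iota(\mathbf t)=\big(\theta_*,\,0,\,V_{\mathbf t}(\cdot-T/2),\,0\big).$$
The model trajectory $\bar\theta_{\mathbf t}$ solves (5) with initial value $\theta_*$, $Q=0$ and
$$V=V_{\mathbf t}(\cdot-T/2)+V_{\mathcal B(\mathbf t)}(\cdot-3T/2).$$
It has two bursts of spikes, at $T/2+\mathcal B(\mathbf t)$ and at $3T/2+\mathcal B(\mathcal B(\mathbf t))$, the latter up to an error exponentially small in $T$. Away from them it is exponentially close to rest.

### 6.2 The error terms

In this section $o(1)$ denotes a map whose values *and first derivative* tend to zero uniformly when first $M\to\infty$ and then $\epsilon\to0$.

**Lemma 9.** *Let $(\mathbf d,\theta)$ range over a ball of small fixed radius around $(\iota(\mathbf t),\bar\theta_{\mathbf t})$, and let $s_j$ be the spike times of $\theta$. Then, in $H^{r+2}(I)$,*
$$V=V_0+\sum_j\frac2{\theta'(s_j)}K(\cdot-T-s_j)+o(1),\qquad Q=Q_0+o(1),\qquad w=o(1).$$

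*Proof.* *(i) The limit $M\to\infty$.* Fix $\epsilon$; constants in this step may depend on it. The function $e^{i\beta}-\mathcal E_*$ is bounded in $H^{r+2}(I)$ uniformly in $T$. Hence $\cos(\beta-\beta_*)-1$ is bounded in $L^1(I)$ as well. Since $|\varrho_0|\le CM^{-3/4}$, equation (12) yields

$$\|\varrho\|\le C\big(M^{1/2}|\varrho_0|+M^{-1/2}\big)\le CM^{-1/4},\qquad\|\vartheta'\|\le\frac CM,\qquad\sup_I|\vartheta|\le\frac{C\sqrt T}M=CM^{-1/4}.\tag{14}$$

In (11) write
$$\mathcal E-\mathcal E_*=e^{i\vartheta}(e^{i\beta}-\mathcal E_*)+\mathcal E_*(e^{i\vartheta}-1).$$
The primitive of $K$ has compact support. Integration by parts therefore bounds the contribution of the last term by $C\|\vartheta'\|$. Multiplying a bounded element of $H^{r+2}(I)$ by $e^{\pm i\vartheta}$ changes it by $O(M^{-1/4})$. The tail is negligible.

The variations of $\varrho$ and $\vartheta$ obey the same bounds. For $\varrho$, note that $\sin(\beta-\beta_*)\,\delta\beta$ is bounded in $L^1$ by the Cauchy–Schwarz inequality. Up to errors that vanish in $C^1$ as $M\to\infty$, we may therefore drop $\varrho$, $\vartheta$ and $\mathcal K_{\rm t}$. What remains is
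$$
\begin{aligned}
V-V_0&=\frac1{2\pi}\int_0^sK(s-s'-T)\big[a_\epsilon(\theta(s'))-a_\epsilon(\theta_*)\big]ds',\\
Q-Q_0&=-\frac1\pi\int_0^sK(s-s'-T)\big[b_\epsilon(\theta(s'))-b_\epsilon(\theta_*)\big]ds',
\end{aligned}
$$
where
$$a_\epsilon=\frac{1-\cos\beta}\epsilon=\frac{2\epsilon\sin^2(\theta/2)}\Delta,\qquad b_\epsilon=\sin\beta=\frac{\epsilon\sin\theta}\Delta.$$

*(ii) The limit $\epsilon\to0$.* Split $a_\epsilon$ and $b_\epsilon$ by a fixed cutoff supported so close to $\pi$ that $\theta'\ge1$ on its support. The parts away from $\pi$ are $O(\epsilon)$ with all derivatives. Since their values at $\theta_*$ are subtracted, they contribute $O(\epsilon)$ in $C^1$, uniformly in $T$.

Near the $j$th spike use $x=\theta$ as integration variable, with inverse function $\sigma_j(x)$. Then $a_\epsilon$ and $b_\epsilon$ are integrated against
$$x\mapsto K(s-T-\sigma_j(x))\,\sigma_j'(x).$$
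This function is uniformly Lipschitz in $x$, as are its $s$-derivatives and their variations with respect to $\theta\in H^{r+2}$. Its support in $s$ has bounded length. Now $a_\epsilon\to4\pi\delta_\pi$ in the dual of the Lipschitz functions, and $b_\epsilon\to0$ in $L^1$. This proves the formulas for $V$ and $Q$.

Finally, $\cos\theta$ and $V$ are bounded in $H^{r+2}(I)$. So (13) and (14) give $w=o(1)$. ∎

### 6.3 The return map

Let $\mathcal T(\theta_0,V,Q,w)$ be the solution of $\theta'=g(\theta,V,Q)+w$ with initial value $\theta_0$. Along $\bar\theta_{\mathbf t}$, the function $\partial_\theta g+2$ is bounded in $L^1$ and in $C^{r+2}$, uniformly in $T$. The Green's function of the linearized equation is thus bounded by $Ce^{-2(s-s')}$. By the implicit function theorem, $\mathcal T$ is defined on a ball of fixed radius around the model inputs, with first and second derivatives in $H^{r+2}(I)$ bounded uniformly in $T$.

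By Lemma 9, equation (13) takes the form
$$\theta=\mathcal G(\theta)+o(1),\qquad\mathcal G(\theta)=\mathcal T\Big(\theta_0,\ V_0+\sum_j\frac2{\theta'(s_j)}K(\cdot-T-s_j),\ Q_0,\ 0\Big).$$
The terms coming from the second burst vanish on $I$. Hence $\mathcal G(\theta)$ depends only on $\theta|_{[0,T]}$, while $\mathcal G(\theta)|_{[0,T]}$ does not depend on $\theta$. So $\mathcal G$ has a unique fixed point, and $(D\mathcal G)^2=0$. In particular $\mathrm{id}-D\mathcal G$ has a uniformly bounded inverse.

For data close to $\iota(\mathbf t)$, the solution of (13) therefore exists on $I$ and equals this fixed point up to $o(1)$. At the fixed point $\theta'(s_j)=2$, and for $\mathbf d=\iota(\mathbf t)$ the fixed point is $\bar\theta_{\mathbf t}$.

We need a return time that does not depend on the choice of data. Observe that
$$\Delta\cdot\operatorname{Re}(\bar{\mathcal E}y)=-\sin\theta-Q\cos^2(\theta/2)+o(1).$$
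Thus $\operatorname{Re}(\bar{\mathcal E}y)$ has a simple zero at distance $o(1)$ from each spike. Denote these zeros in the second burst by $3T/2+\mathbf t''$, and put $T_{\rm ret}=2T+t_1''$. Let $\mathbf d'$ be the data of the state at time $T_{\rm ret}$. We compare $\mathbf d'$ with $\iota(\hat{\mathbf t}'')$.

- The new $c_0$ differs from $c(T_{\rm ret})$ by $O(e^{-\sqrt M})$ before rotation. By (12), $|\varrho(T_{\rm ret})|\le e^{-T/M}|\varrho_0|+C_\epsilon/M$, and $|\varrho'|\le C_\epsilon/M$. The same bounds hold for variations. Hence $M^{3/4}\varrho_0'=o(1)$.
- The history at time $T_{\rm ret}$ contains only the second burst. The proof of Lemma 9, applied to (10), gives $V_0'=V_{\hat{\mathbf t}''}(\cdot-T/2)+o(1)$ and $Q_0'=o(1)$. Differentiating with respect to $T_{\rm ret}$ only adds terms with $K'$ in place of $K$ and boundary terms far from the spikes, which obey the same estimates.
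- We have $\theta_0'=\theta(T_{\rm ret})+o(1)$. For the fixed point of $\mathcal G$, the difference $\theta(T_{\rm ret})-\theta_*$ has bounded second derivatives with respect to the data. It is exponentially small in $T$ when $(V_0,Q_0)$ has its model value.

Fix a small $\delta_1>0$ and parametrize the data as
$$\mathbf d=\iota(\mathbf t)+\big(\sqrt{\delta_1}\,z_1,\ \delta_1z_2\big),\qquad|z|\le1,$$
where $z_1$ is the $\theta_0$-component and $z_2$ comprises the others. Define $z'$ by $\mathbf d'=\iota(\hat{\mathbf t}'')+(\sqrt{\delta_1}\,z_1',\delta_1z_2')$. The three estimates show that

$$\Psi(\mathbf t,z):=(\hat{\mathbf t}'',z')=\big(\hat{\mathcal B}_2(\mathbf t),0\big)+O(\sqrt{\delta_1})+o(1)/\delta_1\qquad\text{in }C^1.\tag{15}$$

The map $\Psi$ is $C^r$ because $H^{r+2}\subset C^{r+1}$. The variable $z$ lies in a separable Hilbert space, which we identify isometrically with $\ell^2$. The leading term of (15) is then independent of all parameters and has the normally attracting manifold $\Sigma_1\times\{0\}$.

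Choose first $\delta_1$, then $\epsilon$, then $M$. By Theorem 3, $\Psi$ has a normally attracting manifold with dynamics $\delta$-close to $f$.

We now apply Lemma 4 twice. First, $\Psi$ is $(\mathbf t,z)\mapsto\mathbf d$ followed by $\mathbf d\mapsto(\hat{\mathbf t}'',z')$. The reverse composition is $\mathbf d\mapsto\mathbf d'$. Second, this map factors through the reduced state at time $T_{\rm ret}$, and the reverse composition is
$$\mathcal P(p)=\Theta^{T_{\rm ret}(p)}(p).$$
So $\mathcal P$ has a normally attracting manifold $\mathcal N$ in the reduced state space, with dynamics $\delta$-close to $f$.

### 6.4 Suspension

The return time is defined by a zero of $\operatorname{Re}(\bar{\mathcal E}y)$. Under small time shifts, therefore, $T_{\rm ret}(\Theta^sp)=T_{\rm ret}(p)-s$ and $\mathcal P(\Theta^sp)=\mathcal P(p)$. The flow direction $Z$ at a point of $\mathcal N$ is thus nonzero and annihilated by $D\mathcal P$. In particular it is not tangent to $\mathcal N$.

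Suppose that $p$ and $\Theta^sp$ lie in $\mathcal N$, with $0\le s<3T$. Since $N'\ne N$, counting spikes in the following bursts gives $s=O(1)$ or $s=T_{\rm ret}(p)+O(1)$. Two points of $\mathcal N$ separated by a time $O(1)$ on one orbit have the same image under $\mathcal P$. They therefore coincide, and comparing their return times shows that the separation is zero. So $\mathcal P$ is the first return map of $\mathcal N$.

It follows that $(p,s)\mapsto\Theta^sp$ is an injective $C^r$ map on the mapping torus of $\mathcal P|_{\mathcal N}$ with roof function $T_{\rm ret}$. It is an immersion, because flowing on to the next return gives the injective derivative
$$(\delta p,\delta s)\mapsto D\mathcal P\,\delta p+(\delta s-DT_{\rm ret}\,\delta p)Z.$$
Its image $\mathcal M$ is a compact invariant manifold with global cross-section $\mathcal N$.

Over one return, the derivative of the semiflow differs from $D\mathcal P$ by a map with values in $\mathbb RZ$. Its normal part is therefore a quotient of $D_\perp\mathcal P$. Its tangential part is block triangular, with diagonal blocks $D\mathcal P|_{T\mathcal N}$ and $1$. After $n$ returns, the inverse of the tangential part is bounded by
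$$C\sum_{j=0}^n\big\|(D\mathcal P^{n-j}(\mathcal P^jp)|_{T\mathcal N})^{-1}\big\|.$$
Splitting $D_\perp\mathcal P^n$ at the $j$th return, we obtain the estimate of Definition 2 with an extra factor $(n+1)^r$. This factor is absorbed by increasing $\lambda$. Hence $\mathcal M$ is normally attracting, and Proposition 8 is proved. ∎

## 7 Realization by the laser with a grating

Near the circle of equilibria we use the coordinates $u=R_\varphi(u_*+\eta^{1/4}v)$ with $v\in\ker e^*$. The following lemma requires no regularity of the input beyond $L^2$.

**Lemma 10 (Phase reduction).** *Assume (H1). Let $\alpha(t)=\eta\,y(\eta t)$ with $y$ in a bounded subset of $L^2(0,2)$, and let $u(0)$ have coordinates $(\varphi_0,v_0)$ with $\|v_0\|\le1$. Let $\varphi$ solve*
$$\varphi'=\operatorname{Im}(qe^{-i\varphi}y),\qquad\varphi(0)=\varphi_0.$$
*As $\eta\to0$, the coordinates of $u(s/\eta)$ converge to $(\varphi(s),0)$, uniformly for $s\in[1,2]$, and $\psi_{\rm out}(\cdot/\eta)$ converges to $\psi_*e^{i\varphi}$ in $L^2(0,2)$. Both convergences hold in $C^1$ with respect to $(\varphi_0,v_0,y)$.*

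*Proof.* At integer times write $u(n)=R_{\varphi_n}(u_*+x_n)$ with $x_n\in\ker e^*$. Put $\alpha_n=e^{-i\varphi_n}\alpha(n+\cdot)\in L^2(0,1)$. Smoothness and equivariance give
$$
\begin{aligned}
\varphi_{n+1}&=\varphi_n+\int_0^1\operatorname{Im}(q\alpha_n)\,dt+O_2,\\
x_{n+1}&=Ax_n+B\alpha_n+O_2,\\
\psi_{\rm out}(n+\cdot)&=e^{i\varphi_n}(\psi_*+O_1).
\end{aligned}
$$
Here $B$ is a bounded operator, and $O_j$ is a smooth function of $(x_n,\alpha_n)$ that vanishes to order $j$ at zero. In an equivalent norm, $A$ is a contraction on $\ker e^*$.

We have $\sum\|\alpha_n\|^2=\eta\|y\|^2_{L^2}$. Hence, for some $\lambda<1$,
$$\|x_n\|\le C(\lambda^n\eta^{1/4}+\eta^{1/2}),\qquad\sum_n\|x_n\|^2\le C\eta^{1/2}.$$
The first bound gives $\eta^{-1/4}x_n\to0$ for $n\ge1/\eta-1$. By the second, the remainders in the phase recursion sum to $O(\eta^{1/2})$.

Without these remainders the recursion is the Euler scheme for $\varphi$. Its local errors sum to at most
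$$C\sum_n\Big(\int_{\eta n}^{\eta(n+1)}|y|\Big)^2\le C\eta.$$
Gronwall's inequality gives $\varphi_n-\varphi(\eta n)=O(\eta^{1/2})$. The statement about the output follows, since rescaling time multiplies $L^2$ norms by $\eta^{1/2}$.

For a variation of unit size put $\mu=\max_{j\le n}|\delta\varphi_j|$. Then $(\delta\alpha_j)_{j\le n}$ has $\ell^2$ norm $O(\eta^{1/2}(1+\mu))$. The linearized recursion for $x$ gives
$$\|\delta x_n\|\le C\big(\lambda^n\eta^{1/4}+\eta^{1/2}(1+\mu)\big),$$
and the $\ell^2$ norm of $(\delta x_j)_{j\le n}$ is $O(\eta^{1/4}(1+\mu))$. The variations of the remainders in the phase recursion therefore sum to $O(\eta^{1/2}(1+\mu))$. Gronwall's inequality bounds $\mu$, and the same Euler estimate applies to the variational equation.

A final fractional time step changes $\varphi$, $x$ and their variations by $O(\eta^{1/2})$. ∎

**Theorem 11 (Universality of weak feedback).** *Let the laser (1), (2) satisfy (H1) and (H2). Let $f$ be a $C^1$ diffeomorphism of a closed connected smooth manifold, and let $r\ge2$ and $\delta>0$. Then there is a passive grating with finitely many sections and*
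$$\int_{-L_g}^0|\kappa|\,dz<\delta$$
*such that system (1)–(3) realizes $f$ within $\delta$. This property persists under all sufficiently small changes of the constants $\kappa$ and $d$ in all sections.*

*Remark.* In particular, the grating may have small positive losses. In the original phase space the attracting manifold is diffeomorphic to the mapping torus of the return map times the circle of optical phases.

*Proof.* Take $\mathcal K$ from Proposition 8, with $\delta/2$ in place of $\delta$, and put $\ell=\ell_0/2$.

*Scaling of the grating.* Consider functions $\gamma=\gamma_1e^{-2i\gamma_2}$ on $[0,\ell]$, where $\gamma_1$ is a real step function and $\gamma_2$ is real, continuous and piecewise linear with $\gamma_2(0)=0$. These functions are dense in $L^2([0,\ell];\mathbb C)$: approximate by a complex step function and adjust the phase on short intervals.

With $s=\eta t$ and $\xi=-\eta z$, define a grating of length $\ell/\eta$ by $\kappa=\eta^2\gamma_1(\xi)$ and $d=i\eta\gamma_2'(\xi)$. Then $\int|\kappa|\,dz=\eta\int|\gamma|\,d\xi$. Writing $\psi_2=e^{-i\gamma_2}a$ and $\psi_1=\eta e^{i\gamma_2}b$ in the grating, we obtain

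$$
\begin{aligned}
(\partial_s+\partial_\xi)a&=-i\eta^2\bar\gamma b,&\qquad a(s,0)&=t_0\psi_{\rm out}-\eta\bar r_0b(s,0),\\
(\partial_s-\partial_\xi)b&=-i\gamma a,&b(s,\ell)&=0.
\end{aligned}\tag{16}
$$

The input of the laser is $\eta y$ with $y=t_0b(s,0)$.

*The limit system.* Set $\eta=0$ in (16), and close the system by
$$\psi_{\rm out}=\psi_*e^{i\varphi},\qquad\varphi'=\operatorname{Im}(qe^{-i\varphi}y).$$
For $s\ge2\ell$, integration along characteristics gives
$$y(s)=-it_0^2\psi_*\int_0^\ell\gamma(\xi)e^{i\varphi(s-2\xi)}d\xi.$$
By (H2) we may choose $\gamma=\gamma_*$ with $\gamma_*(\xi)=2i\mathcal K(2\xi)/(qt_0^2\psi_*)$. Then $\varphi$ solves (4).

To compare the phase spaces, map $(\varphi,h)$ to $(\varphi,a,b)$ with
$$a(\xi)=t_0\psi_*h(\xi),\qquad b(\xi)=-it_0\psi_*\int_\xi^\ell\gamma_*(\xi')h(2\xi'-\xi)\,d\xi'.$$
Conversely, map $(\varphi,a,b)$ to the phase and its history at time $2\ell$. Both maps are smooth and equivariant, and they intertwine the semiflows. Their compositions are the two time-$2\ell$ maps. By Lemma 4 the limit system realizes $f$ within $\delta/2$. Call its reduced semiflow $\Theta$ and its manifold $\mathcal M$.

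*Closing the loop.* For $s\in[0,2]$, system (16) defines bounded linear operators that map $(a,b)|_{s=0}$ and $\psi_{\rm out}\in L^2(0,2)$ to $y\in L^2(0,2)$ and to $(a,b)(s)$.

For $\eta=0$ these operators depend continuously on $\gamma\in L^2$ in operator norm, by the Cauchy–Schwarz inequality along characteristics. For fixed bounded $\gamma$, a Neumann series shows that they change by $O(\eta)$ when $\eta>0$. Hence we can choose admissible $\gamma_n\to\gamma_*$ and $\eta_n\to0$ such that they converge in norm to the operators of the limit system, uniformly in $s$.

Composing with the laser gives a fixed point equation for $\psi_{\rm out}\in L^2(0,2)$, with the initial state as parameter. By Lemma 10, its right-hand side converges in $C^1$ on bounded sets to that of the limit system. In the limit, causality gives
$$|\delta\varphi(s)|\le C\|\delta\psi_{\rm out}\|_{L^2(0,s)}.$$
The linearized fixed point equation is thus of Volterra type and has a uniformly bounded inverse. The implicit function theorem shows that the solutions converge in $C^1$.

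*Conclusion.* Use $(v,\,e^{-i\varphi}a,\,e^{-i\varphi}b)$ as coordinates for the reduced semiflow of (1)–(3). By the previous step and Lemma 10, its maps at time $s/\eta_n$ converge to
$$(v,a,b)\mapsto\big(0,\Theta^s(a,b)\big),$$
in $C^1$ near $\{0\}\times\mathcal M$ and uniformly for $s\in[1,2]$. The manifold $\{0\}\times\mathcal M$ is normally attracting for the limit. By Lemma 6, for large $n$ the device realizes $f$ within $\delta$. Moreover, $\int|\kappa|\,dz=\eta_n\int|\gamma_n|\to0$.

For a fixed device, the time-$t$ maps depend smoothly on $\kappa$ and $d$. A further application of Lemma 6 gives the last assertion. ∎

## 8 Applications and conclusions

**Chaotic attractors and the limits of model reduction.** Hyperbolic attractors are $C^1$ structurally stable [22]. For these, the approximation in Theorem 11 becomes an exact statement.

**Corollary 12.** *Let a laser satisfy (H1) and (H2), and let $\Lambda$ be a hyperbolic attractor of a diffeomorphism of a closed connected manifold. There are arbitrarily weak gratings for which the reduced semiflow has an attractor whose return map is hyperbolic and topologically conjugate to the dynamics on $\Lambda$. This persists under small changes of $\kappa$ and $d$.*

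This covers the Smale–Williams solenoid and the Plykin attractor. Taking $f$ with many sinks gives any number of coexisting stable periodic regimes. Every other $C^1$-robust property of diffeomorphisms transfers in the same way.

A hyperbolic automorphism of $\mathbb T^{2k}$ with $k$ expanding directions gives an attractor with positive entropy and $k$ positive Lyapunov exponents along every orbit. Including the optical phase, this attractor is a manifold of dimension $2k+2$. Hence no reduction to a bounded number of modes can hold for all weak reflectors, even for one fixed single-mode laser.

**Delay-differential equations.** The Lang–Kobayashi equations [2] with several mirrors are

$$\dot E=(1+i\alpha_H)nE+\sum_j\kappa_jE(t-\tau_j),\qquad\dot n=\epsilon_0\big[J-n-(1+2n)|E|^2\big].\tag{17}$$

**Theorem 13.** *Let $\alpha_H\in\mathbb R$, $\epsilon_0>0$ and $J>0$ be arbitrary. For every $f$ and $\delta>0$ there are finitely many delays $\tau_j>0$ and coefficients $\kappa_j\in\mathbb C$ with $\sum|\kappa_j|<\delta$ such that (17) realizes $f$ within $\delta$.*

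*Proof.* Treat the delayed sum as input and $E$ as output. The equilibrium $(\sqrt J,0)$ satisfies (H1), because the linearization in $(|E|,n)$ has negative trace and positive determinant. Differentiating $\arg E-\alpha_H\log|E|$ gives $q=(1-i\alpha_H)/\sqrt J\ne0$. The proof of Lemma 10 applies without change.

Replace the kernel of Proposition 8 by Riemann sums $\mathcal K_n=\sum w_j\delta_{s_j}$ with $s_j>0$. Their total variations are bounded, and their primitives converge uniformly to that of $\mathcal K$. For bounded initial histories, $y$ and its variations are then bounded in $L^2(0,2)$. So $\varphi$ and its variations are bounded in $H^1(0,2)$.

The primitive of $(\mathcal K_n-\mathcal K)*\mathcal E$ tends to zero uniformly when $\mathcal E$ ranges over a bounded subset of $L^2$. Integration by parts and Gronwall's inequality, applied to (4) and to its variational equation, show that the semiflows converge in $C^1$, uniformly for $s\in[1,2]$. By Lemma 6, equation (4) realizes $f$ within $\delta$ for some fixed $\mathcal K_n$.

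Put $\kappa_j=\eta w_j/(q\sqrt J)$ and $\tau_j=s_j/\eta$. The last two steps of the proof of Theorem 11 apply, with the history in place of $(a,b)$, and give the claim for small $\eta$. Lemma 4 transfers it from $L^2$ histories to continuous ones. ∎

**Open questions.** Our manifolds attract an open set of initial data, but we do not show that they attract all solutions. The gratings are very long, nearly lossless and have many sections, and the proof gives no useful bounds on their size. It remains open which dynamics can be obtained with a prescribed number of sections, with a prescribed waveguide loss, or with a single mirror.
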